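\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Conformal manifolds at any finite loop order]{Conformal manifolds of scalar field theories\\ at any finite loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalization group of $N$ real scalar fields with quartic interaction in dimension $4-\eps$, and show that at finite $N$ its real fixed points need not be isolated modulo $O(N)$. For $N=336$ the one-loop equation has a circle of solutions along which the critical exponents vary. More generally, for all $r$ and $L$ there is $N=O(r\log(L+1))$ such that the $L$-loop beta function vanishes on an $r$-dimensional torus of fully interacting potentials. Their anomalous dimensions distinguish these potentials up to finite ambiguity. The proof uses symmetry reduction for a group attached to a simplicial complex. Up to a high order the reduced equations have more symmetry than the theory itself.
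\end{abstract}
\maketitle

\section{Introduction}

We consider $N$ real scalar fields with a general quartic interaction in dimension $4-\eps$. We show that the fixed points of the renormalization group can form continuous families of inequivalent theories when $N$ is finite.

These fixed points have been studied since the work of Wilson and Fisher \cite{WF}; see Br\'ezin, Le Guillou and Zinn-Justin \cite{BLZ} and Michel \cite{Michel}. At one loop they are the real solutions of a quadratic equation for a symmetric four-tensor, and solutions in the same $O(N)$-orbit describe the same theory. Rychkov and Stergiou \cite{RS} and Hogervorst and Toldo \cite{HT} confined the solutions to an explicit compact set. Osborn and Stergiou classified them for $N=2$ \cite{OS18} and searched for them numerically up to $N=7$ \cite{OS21}. Beem \cite{Beem} recently obtained a very large finite collection for $N=22001$ which persists at two loops. To our knowledge it has remained open whether the number of orbits is finite for every $N$. This is the first perturbative instance, for scalar fields, of the question whether conformal manifolds exist without supersymmetry in more than two dimensions (see \cite{BBR,Giambrone}). Lines of scalar fixed points are known in the limit $N=\infty$; see Chai et al.\ \cite{Chai} and the review \cite{Benedetti}. The zero modes at finite $N$ that are discussed in \cite{RS} come from broken generators of $O(N)$ or from collisions of fixed points.

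We prove that finiteness fails, and that no fixed number of higher loops restores it. At one loop there is a continuum of orbits for $N=336$. For any $r$ and $L$ there is an $r$-dimensional family through $L$ loops, with $O(r\log(L+1))$ fields (Theorem \ref{main}). The anomalous dimensions vary along these families already at first order in $\eps$. The number of fields depends on $L$, and we do not obtain an exact conformal manifold. In the Appendix we show that some growth of $N$ with $L$ is unavoidable in a result which, like ours, holds whatever the values of the Feynman integrals beyond one loop.

We place the fields on the triangles of a simplicial complex. The parameters of the family are phases attached to its $2$-cycles, and an invariant of low degree cannot detect a large cycle. Protecting a phase by an accidental symmetry of a ``theory space'' is a familiar device in model building; see Arkani-Hamed, Cohen and Georgi \cite{ACG}. A related use of Wilson lines appears in \cite{Giambrone}. Exponentially growing weights occur in the clockwork mechanism \cite{CI,KR} and in the lower degree bounds of Derksen and Makam \cite{DM}. The main task here is to find a real fixed point at which all the couplings that carry the phases are nonzero.

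\section{Preliminaries}

We begin with the renormalization group equation. Let $\cP_p$ be the space of real homogeneous polynomials of degree $p$ on Euclidean $\R^N$. A {\em potential} is an element $V(\phi)=\frac1{4!}\lambda(\phi,\phi,\phi,\phi)$ of $\cP_4$, where $\lambda$ is a symmetric four-linear form. It is {\em fully interacting} if there is no nontrivial orthogonal decomposition $\phi=\phi'+\phi''$ of $\R^N$ with $V(\phi)=V(\phi')+V(\phi'')$. With subscripts denoting partial derivatives, we set
\[
Q(V)=\frac12\sum_{i,j}V_{ij}^2,\qquad D_V\psi=\sum_{i,j}V_{ij}\psi_{ij}.
\]
After the usual rescaling by $16\pi^2$, the one-loop beta function is $-\eps V+Q(V)$. It vanishes at $\eps V$ if $V=Q(V)$, and we then call $V$ a {\em one-loop fixed point}. In that case the eigenvalues of $\eps D_V$ on $\cP_p$ are the one-loop anomalous dimensions of the operators with $p$ fields and no derivatives (see \cite{HT}, Section 4.1). For $p=4$ the operator $D_V-1$ is the stability matrix. For any $V$, the spectrum of $D_V$ on $\cP_p$ depends only on the $O(N)$-orbit of $V$.

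\begin{definition}\label{betadef}
An {\em $L$-loop beta function} is a map
\[
\beta(\eps,V)=-\eps V+B_1(\eps,V)+\cdots+B_L(\eps,V),
\]
where $B_j(\eps,\cdot):\cP_4\to\cP_4$ is an $O(N)$-equivariant homogeneous polynomial map of degree $j+1$, with coefficients analytic near $\eps=0$, and $B_1(0,\cdot)=Q$.
\end{definition}

A diagram with $j$ loops contributes a contraction of $j+1$ copies of $\lambda$. Hence the beta function of minimal subtraction, truncated after $L$ loops, has this form. The definition also covers other perturbative schemes, and the long-range models in fixed dimension $d<4$ \cite{BGH}. We use no further information about $B_2,\ldots,B_L$.

When $N$ is even we will use complex coordinates $z_A=(\phi_{2A-1}+i\phi_{2A})/\sqrt2$. Since $\sum_i\partial_{\phi_i}\otimes\partial_{\phi_i}=\sum_A(\partial_A\otimes\bar\partial_A+\bar\partial_A\otimes\partial_A)$, one has
\begin{equation}\label{Qcomplex}
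Q(V)=\sum_{A,B}\left(|\partial_A\partial_BV|^2+|\partial_A\bar\partial_BV|^2\right),
\end{equation}
and for holomorphic polynomials $\psi$ one has
\begin{equation}\label{Dcomplex}
D_V\psi=\sum_{A,B}(\bar\partial_A\bar\partial_BV)\,\partial_A\partial_B\psi .
\end{equation}

Next we introduce the complexes. A finite simplicial complex $\Sigma$ which is the union of its triangles will be called {\em admissible} if it satisfies two conditions: every edge $e$ lies in $\nu_e\in\{2,3\}$ triangles, and any two triangles are joined by a chain of triangles in which consecutive members share an edge. We orient all edges and triangles arbitrarily. Then $H_2(\Sigma)$ is the group of integral $2$-cycles $\gamma=\sum_t\gamma_t\,t$. We assume that it is nonzero, and we put
\[
|\gamma|=\sum_t|\gamma_t|,\qquad \ell(\Sigma)=\min\left\{\tfrac32|\gamma|\,:\ 0\neq\gamma\in H_2(\Sigma)\right\}.
\]
For a connected closed orientable surface, $\ell(\Sigma)$ is the number of edges. Much larger values are obtained from a telescope of double covers of a circle. Such telescopes were used by Speyer and by Newman \cite{Newman} to produce large torsion in homology.

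\begin{lemma}\label{telescope}
For all $r,m\geq1$ there is an admissible complex $\Sigma$ with at most $r(9m+2)$ triangles such that $H_2(\Sigma)\cong\Z^r$ and $\ell(\Sigma)\geq2^m$.
\end{lemma}
\begin{proof}
First let $r=1$. Take vertices $v^j_i$ with $0\le j\le m$ and $i\in\Z/3\Z$. The triangles are the two caps $\Delta_j=[v^j_0,v^j_1,v^j_2]$ for $j=0$ and $j=m$, and, for $1\le j\le m$, the nine terms of the chain
\[
A_j=\sum_i\left([v^{j-1}_i,v^j_{2i},v^j_{2i+1}]+[v^{j-1}_i,v^j_{2i+1},v^j_{2i+2}]+[v^{j-1}_i,v^j_{2i+2},v^{j-1}_{i+1}]\right).
\]
An edge within a level $j\geq1$ lies in three triangles, and every other edge lies in two. The complex is admissible. With $\sigma_j=\sum_i[v^j_i,v^j_{i+1}]$ one finds $\partial A_j=2\sigma_j-\sigma_{j-1}$. The edges between levels $j-1$ and $j$ force a cycle to have equal coefficients on the nine terms of $A_j$. Therefore $H_2$ is generated by
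\[
\Delta_0+A_1+2A_2+\cdots+2^{m-1}A_m-2^m\Delta_m .
\]

The triangles $\{v^0_0,v^0_1,v^1_2\}$ and $\{v^0_1,v^0_2,v^1_1\}$ have no common edge, and all their edges have $\nu_e=2$. For general $r$ take $r$ copies of the complex, and identify the second of these triangles in each copy with the first one in the next copy. The result is admissible. By the Mayer--Vietoris sequence, its second homology is the direct sum of those of the copies. A nonzero cycle thus has a coefficient of modulus at least $2^m$ on one of the caps $\Delta_m$.
\end{proof}

\section{Families of fixed points}

In this section we prove the following result.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. For all $r,L\geq1$ there exist $N\le\kappa\, r\log(L+1)$, an integer $p$, and one-loop fixed points $V_\theta\in\cP_4$, $\theta\in U(1)^r$, such that the following holds. For every $L$-loop beta function $\beta$ there are $\eps_0>0$ and potentials $V_\theta(\eps)$, analytic in $\theta$ and in $|\eps|<\eps_0$, with $V_\theta(0)=V_\theta$ and with these properties:\\
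{\em(a)} One has $\beta(\eps,\eps V_\theta(\eps))=0$ for all $\theta$ and $\eps$.\\
{\em(b)} Every $V_\theta(\eps)$ is fully interacting and positive away from the origin.\\
{\em(c)} For each $\eps$, including $\eps=0$, the spectrum of $D_{V_\theta(\eps)}$ on $\cP_p$ determines $\theta$ up to finitely many possibilities. In particular, an $O(N)$-orbit contains $V_\theta(\eps)$ for only finitely many $\theta$.
\end{theorem}

We first reduce the equation to the potentials with a certain symmetry. Then we show that a single solution of the reduced equation generates a family, and finally we construct such a solution. Throughout, $\Sigma$ is an admissible complex with $f$ triangles, and $n\geq3$ is an integer.

\subsection{The reduced equation}
A {\em corner} is a pair $a=(t,v)$ consisting of a triangle and one of its vertices. A {\em side} is a pair $s=(t,e)$ consisting of a triangle and one of its edges. The initial and final vertices of $e$ determine two corners $s_-$ and $s_+$ of $t$, and we write $a\in s$ if $a$ is one of them. The other two sides of $t$ are denoted by $s_1$ and $s_2$. We write $s\sim s'$ if the sides $s$ and $s'$ have the same edge; this includes $s=s'$.

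To every corner we attach a vector $z_a\in\C^n$, so that $N=6nf$. The connected group
\[
H=U(n)^{\{\text{triangles}\}}\times U(1)^{\{\text{vertices}\}}
\]
acts orthogonally, with $z_{(t,v)}$ transforming under the factors labelled $t$ and $v$. The $3f$ copies of $\C^n$ are pairwise inequivalent irreducible real representations of $H$. For corners $a,b$ of the same triangle let $M_{ab}=\sum_iz_{a,i}\bar z_{b,i}$, and put
\[
I_a=M_{aa},\qquad X_s=M_{s_-s_+}.
\]

\begin{lemma}\label{invariants}
{\em(a)} The elements of the space $\cP_4^H$ of $H$-invariant potentials are uniquely of the form
\begin{equation}\label{ansatz}
V[k,g]=\frac12\sum_{a,b}k_{ab}I_aI_b+\sum_{s\sim s'}g_{ss'}X_s\overline{X_{s'}} .
\end{equation}
Here $k$ is a real symmetric matrix indexed by the corners, and $g$ is a Hermitian matrix indexed by the sides which is block diagonal, with one block for each edge.\\
{\em(b)} Every $O(N)$-equivariant map $\cP_4\to\cP_4$ preserves $\cP_4^H$, and also its subspace on which $g$ is real.
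\end{lemma}
\begin{proof}
The invariants of the unitary factors are generated by the $M_{ab}$, and these are algebraically independent since $n\geq3$ (see Weyl \cite{Weyl}). If $a$ and $b$ lie at the vertices $v$ and $v'$, then $\zeta\in U(1)^{\{\text{vertices}\}}$ multiplies $M_{ab}$ by $\zeta_v\bar\zeta_{v'}$. Two vertices span at most one edge, so the invariant quadratic monomials are those in \eqref{ansatz}. This proves (a). An equivariant map preserves the fixed space of every subgroup. Complex conjugation of all $z_a$ is orthogonal and replaces $g$ by $\bar g$, which gives (b).
\end{proof}

For real $g$ we define three symmetric matrices, the first two indexed by the corners and the third by the sides:
\begin{align*}
&U_{aa}=k_{aa},\qquad U_{s_-s_+}=U_{s_+s_-}=g_{ss},\qquad U_{ac}=0\ \text{ otherwise},\\
&S_{ac}=\sum_{s\ni a,\ s'\ni c}g_{ss'}^2,\qquad
C_{ss'}=2\Big(k_{s_-s_+}+k_{s'_-s'_+}+\sum_{a\in s,\ c\in s'}k_{ac}\Big).
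\end{align*}
With $\circ$ denoting the entrywise product, let
\begin{equation}\label{R}
\begin{split}
R_1(k,g)&=2(kU+Uk)+4\,k\circ k+2S,\\
R_2(k,g)&=g\circ C+2\diag\left(g_{s_1s_1}g_{s_2s_2}\right).
\end{split}
\end{equation}
These maps are homogeneous quadratic and do not depend on $n$.

\begin{proposition}\label{reduced}
For real $g$ one has
\[
Q(V[k,g])=V\big[\,2nk^2+R_1(k,g),\ 2ng^2+R_2(k,g)\,\big].
\]
\end{proposition}
\begin{proof}
By a {\em quadruple} we mean $(a,b,a',b')=(s_\mp,s_\pm,s'_\mp,s'_\pm)$ with $s\sim s'$. Each ordered pair $s\sim s'$ gives two quadruples, and the second sum in \eqref{ansatz} is the sum of $\frac12g_{ss'}M_{ab}M_{b'a'}$ over all quadruples. For corners $a$ and $c$, the $n\times n$ blocks of second derivatives are therefore
\begin{align*}
\partial_a\partial_cV&=k_{ac}\,\bar z_a\otimes\bar z_c+\sum_{b'=c}g_{ss'}\,\bar z_b\otimes\bar z_{a'},\\
\partial_a\bar\partial_cV&=k_{ac}\,\bar z_a\otimes z_c+\sum_{a'=c}g_{ss'}\,\bar z_b\otimes z_{b'}+Y_{ac}\mathbf 1_n,\\
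Y_{ac}&=\delta_{ac}(kI)_a+\sum_{b=c}g_{ss'}M_{b'a'},
\end{align*}
where the sums run over the quadruples with first entry $a$ that satisfy the indicated condition. The sum in the first line has at most one term. The sum in the second line has two terms if $c=a$, and at most one otherwise, because distinct triangles share at most one edge. By \eqref{Qcomplex} we must add the squared norms of all blocks. The contributions are as follows.

(i) The squares of the terms $Y_{ac}\mathbf 1_n$ give
\[
n\sum_a(kI)_a^2+2n\sum_s|(gX)_s|^2=V[2nk^2,2ng^2].
\]

(ii) The squares of the first terms of the blocks give $2\sum k_{ac}^2I_aI_c=V[4\,k\circ k,0]$.

(iii) The squares of the individual terms of the first two sums give $g_{ss'}^2I_b(I_{a'}+I_{b'})$ for each quadruple. The total is $V[2S,0]$.

(iv) Let $a$ be the corner opposite to the side $s$. The product of the two terms of the second sum for $c=a$ gives $2g_{s_1s_1}g_{s_2s_2}|X_s|^2$. This accounts for the second term of $R_2$.

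(v) The products of $Y_{aa}\mathbf 1_n$ with the rest of its block give
\[
2\sum_a(kI)_a(UI)_a=V[2(kU+Uk),0].
\]

(vi) There remain the products of the first term of each block with the adjacent sum, and with $Y_{ac}\mathbf 1_n$ for $c\neq a$. For each quadruple they give
\[
2\,(k_{ab'}+k_{aa'}+k_{ab})\,g_{ss'}\re\left(X_s\overline{X_{s'}}\right).
\]
Adding the two quadruples of each pair and symmetrizing in $s$ and $s'$, one obtains $V[0,g\circ C]$.
\end{proof}

\subsection{An accidental symmetry}
The torus $\widehat T=U(1)^{\{\text{sides}\}}$ acts on $\cP_4^H$ by
\[
k_{ab}\mapsto k_{ab},\qquad g_{ss'}\mapsto\tau_s\bar\tau_{s'}\,g_{ss'} .
\]
We identify its characters with integer vectors $w=(w_s)$. Thus $g_{ss'}$ has weight $\mathbf e_s-\mathbf e_{s'}$, where $\mathbf e$ denotes a standard basis vector. The torus $T=U(1)^{\{\text{corners}\}}\subset O(N)$ of substitutions $z_a\mapsto\zeta_az_a$ acts on $\cP_4^H$ through the elements $\tau_s=\zeta_{s_-}\bar\zeta_{s_+}$. A general element of $\widehat T$ does not arise in this way.

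For $\gamma\in H_2(\Sigma)$ define $w(\gamma)_{(t,e)}=[t:e]\,\gamma_t$, where $[t:e]=\pm1$ is the incidence number. Then $\sum_s|w(\gamma)_s|=3|\gamma|$.

\begin{lemma}\label{accidental}
{\em(a)} An integer vector $w$ equals $w(\gamma)$ for some $\gamma\in H_2(\Sigma)$ if and only if its entries sum to zero over each edge and
\begin{equation}\label{neutral}
\sum_sw_s\,(\mathbf e_{s_-}-\mathbf e_{s_+})=0 .
\end{equation}
{\em(b)} Let $B:\cP_4\to\cP_4$ be an $O(N)$-equivariant polynomial map of degree at most $\ell(\Sigma)-2$. Then its restriction to $\cP_4^H$ commutes with $\widehat T$.
\end{lemma}
\begin{proof}
Equation \eqref{neutral} says that on each triangle $t$ the vector $w$ is an integer multiple $\gamma_t$ of $\partial t$. The condition on the edges then says that $\partial\gamma=0$. This proves (a).

Consider a monomial of degree $j$ in the coordinates $k_{ab}$ and $g_{ss'}$. Its weight $w$ sums to zero over each edge, and $\sum|w_s|\le2j$. If the monomial is $T$-invariant then \eqref{neutral} holds, hence $w=w(\gamma)$ with $\frac32|\gamma|\le j$. For $j<\ell(\Sigma)$ this forces $w=0$. Thus every $T$-invariant polynomial of degree less than $\ell(\Sigma)$ is $\widehat T$-invariant. Now write $B(V[k,g])=V[k',g']$. The polynomials $k'_{ab}$ and $g_{s's}\,g'_{ss'}$ are $T$-invariant of degree at most $\ell(\Sigma)-1$. They are therefore $\widehat T$-invariant, which proves (b).
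\end{proof}

Let $\Theta={\rm Hom}(H_2(\Sigma),U(1))$, a torus whose dimension is the rank of $H_2(\Sigma)$. By part (a), the lattice $w(H_2(\Sigma))$ is the kernel of a homomorphism of lattices, hence a direct summand. We may therefore fix a homomorphism of tori $\tau:\Theta\to\widehat T$ such that $\tau(\theta)^{w(\gamma)}=\theta(\gamma)$ for all $\gamma$. For $V\in\cP_4^H$ we write
\[
V_\theta=\tau(\theta)\cdot V .
\]

\begin{proposition}\label{family}
There is an integer $p$, depending only on $\Sigma$, such that the following holds for every $V=V[k,g]$ with $g_{ss'}>0$ for all $s\sim s'$.\\
{\em(a)} The spectrum of $D_{V_\theta}$ on $\cP_p$ determines $\theta\in\Theta$ up to finitely many possibilities.\\
{\em(b)} Every $V_\theta$ is fully interacting.\\
{\em(c)} If $V_\theta=Q(V_\theta)$, then $V_\theta$ is positive away from the origin.
\end{proposition}
\begin{proof}
To prove (a), call a nonzero cycle $\gamma$ {\em minimal} if every cycle supported on the triangles of $\gamma$ is an integer multiple of $\gamma$. These are the primitive cycles of minimal support. They are finite in number, and by induction on the size of the support they span $H_2(\Sigma)\otimes\mathbb Q$. It thus suffices to show, for each minimal $\gamma$, that the spectrum leaves finitely many possibilities for $\theta(\gamma)$.

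Put $q=\frac32|\gamma|$, and suppose that $p\geq3fq$. Let $\mathcal H$ be the space of complex homogeneous polynomials of degree $p$ in the variables $\xi_a=z_{a,1}$, where $a$ runs over the corners of the triangles of $\gamma$. By \eqref{Dcomplex} the operator $D_{V_\theta}$ preserves $\mathcal H$, and acts there as
\begin{equation}\label{hopping}
\sum_{a,b}k_{ab}\,\xi_a\xi_b\,\frac{\partial^2}{\partial\xi_a\partial\xi_b}
+2\sum_{s\sim s'}\tau_s\bar\tau_{s'}\,g_{ss'}\,\xi_{s_-}\xi_{s'_+}\frac{\partial^2}{\partial\xi_{s_+}\partial\xi_{s'_-}}.
\end{equation}
Here $\tau=\tau(\theta)$, and only the triangles of $\gamma$ contribute. Expand the $q$-th power of \eqref{hopping} into words of $q$ terms. A word of total weight $w$ shifts the exponents of a monomial by the left hand side of \eqref{neutral}. By Lemma \ref{accidental}(a) its trace vanishes unless $w=w(\gamma')$, where $\gamma'$ is a cycle supported on the triangles of $\gamma$ and $|\gamma'|\le|\gamma|$. Thus $\gamma'\in\{0,\gamma,-\gamma\}$, and
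\begin{equation}\label{trace}
\tr\left(D_{V_\theta}^{\,q}|_{\mathcal H}\right)=\alpha_0+\alpha_+\theta(\gamma)+\alpha_-\theta(\gamma)^{-1}
\end{equation}
with coefficients independent of $\theta$.

We claim that $\alpha_+>0$. Since $\sum|w(\gamma)_s|=2q$, a word of weight $w(\gamma)$ contains only terms with $s\neq s'$. Such words exist, because $w(\gamma)$ sums to zero over each edge. Apart from the factor $\theta(\gamma)$, each of them multiplies every monomial by a nonnegative number. This number is positive if all exponents of the monomial are at least $q$, and such a monomial exists since $p\geq3fq$. The claim follows. Now a given spectrum on $\cP_p$ allows finitely many values of the trace \eqref{trace}, and each value allows at most two values of $\theta(\gamma)$.

For part (b), let $\lambda$ be the four-linear form of $V_\theta$. Its radical $\{\phi:\lambda(\phi,\cdot,\cdot,\cdot)=0\}$ is $H$-stable, hence a sum of some of the spaces $\C^n$. It is zero, since $V_\theta$ depends on every $z_a$. Suppose that $V_\theta$ splits along an orthogonal decomposition with projector $P$. Then $P$ may be moved from any argument of $\lambda$ to any other. For two such projectors we get
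\[
\lambda(PP'\phi_1,\phi_2,\phi_3,\phi_4)=\lambda(\phi_1,P\phi_2,P'\phi_3,\phi_4)=\lambda(P'P\phi_1,\phi_2,\phi_3,\phi_4),
\]
so $PP'=P'P$. Hence there are finitely many such projectors, and the connected group $H$ fixes each of them. Any splitting therefore comes from a partition of the corners. Since $g_{ss'}\neq0$, the corners of $s$ and $s'$ lie in the same part whenever $s\sim s'$. By admissibility the partition is trivial.

For part (c) we follow \cite{RS}, Section 2, and abbreviate $V_\theta$ to $V$. From $V=\frac12\sum V_{ij}^2$ we have $V\geq0$, and at a zero $\phi$ of $V$ all $V_{ij}$ vanish. Applying the Laplacian to this identity gives $\sum V_{ijl}(\phi)^2=0$. Thus $\phi$ lies in the radical of $\lambda$, and $\phi=0$.
\end{proof}

\subsection{Existence of fixed points}
We now solve the reduced equation for large $n$. The limit $n=\infty$ is degenerate, since then any pair of orthogonal projectors $(2nk,2ng)$ is a solution. We choose projectors of rank one for the blocks of $2ng$, and determine their directions from the next order in $1/n$. The estimates have to be uniform in $\Sigma$.

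\begin{proposition}\label{existence}
There is an absolute constant $n_0\geq3$ such that the following holds for all admissible $\Sigma$ and all $n\geq n_0$.\\
{\em(a)} There is a one-loop fixed point $V=V[k,g]$ with $g_{ss'}>0$ for all $s\sim s'$.\\
{\em(b)} For every $L$ and every $L$-loop beta function $\beta$ there is an analytic curve $V(\eps)=V[k(\eps),g(\eps)]$, defined near $\eps=0$, with real $g(\eps)$, such that $V(0)=V$ and $\beta(\eps,\eps V(\eps))=0$.
\end{proposition}
\begin{proof}
(i) Put $\delta=1/(2n)$, $k=\delta K$ and $g=\delta G$, with $G$ real. By Proposition \ref{reduced}, the equation $V=Q(V)$ becomes
\begin{equation}\label{scaled}
K-K^2=\delta R_1(K,G),\qquad G-G^2=\delta R_2(K,G).
\end{equation}
Let $x=(x_s)$ be a vector of positive numbers with sum $1$ over each edge, and put $\omega_s=\sqrt{x_s}$. Let $P$ be the block diagonal orthogonal projector with $P_{ss'}=\omega_s\omega_{s'}$ for $s\sim s'$. We write $G=P+W$, where $W$ is real, symmetric and block diagonal. Let $\Pi$ be the map which subtracts from a vector indexed by the sides its mean over each edge. For the unknown $y=(K,W,x)$ consider the system
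\begin{equation}\label{system}
\begin{aligned}
\Phi_1&:=K-K^2-\delta R_1=0,\\
\Phi_2&:=W-Z+PZ+ZP=0,\qquad Z:=W^2+\delta R_2,\\
\Phi_3&:=\Pi\big(\left((R_2\,\omega)_s/\omega_s\right)_s\big)=0,
\end{aligned}
\end{equation}
where $R_1$ and $R_2$ are evaluated at $(K,P+W)$. The number of equations equals the number of unknowns, since $x$ varies in a translate of the image of $\Pi$.

Every solution of \eqref{system} solves \eqref{scaled}. Indeed, the second equation reads $W=(1-P)Z(1-P)-PZP$, so $W$ commutes with $P$. The third says that in each block $\omega$ is an eigenvector of the symmetric matrix $R_2$, so $R_2$ commutes with $P$. Hence $Z$ commutes with $P$, and $W=(1-2P)Z$. Since $(1-2P)^2=1$, we obtain
\[
G-G^2=(1-2P)W-W^2=Z-W^2=\delta R_2 .
\]
This argument uses only that $R_2$ is real, symmetric and block diagonal.

(ii) We now regard $\delta$ as a real parameter. For $\delta=0$, $K=1$ and $W=0$, the first two equations of \eqref{system} hold for every $x$. Moreover $C$ is then four times the identity, so
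\[
R_2=\diag\left(4x_s+2\pi(x)_s\right),\qquad\text{where }\ \pi(x)_s=x_{s_1}x_{s_2}.
\]
Hence $\Phi_3=4\,(x-F(x))$, where for $s=(t,e)$
\[
F(x)_s=\frac1{\nu_e}-\frac12\,(\Pi\,\pi(x))_s .
\]
Let $\Omega$ be the nonempty compact convex set of all $x$ with entries in $[0,\frac35]$ and sum $1$ over each edge. On $\Omega$ one has $0\le\pi(x)_s\le\frac9{25}$, and therefore $|(\Pi\,\pi(x))_s|\le(1-\frac1{\nu_e})\frac9{25}$. This gives
\[
|F(x)_s-\tfrac12|\le\tfrac9{100}\ \text{ if }\nu_e=2,\qquad |F(x)_s-\tfrac13|\le\tfrac3{25}\ \text{ if }\nu_e=3 .
\]
Thus $F$ maps $\Omega$ to itself, with all $F(x)_s\geq\frac15$. In the maximum norm one has $\|\Pi\|\le\frac43$ and $\|D\pi\|\le\frac65$ on $\Omega$, whence $\|DF\|\le\frac45$. So $F$ has a fixed point $x^0\in\Omega$, with all $x^0_s\geq\frac15$ and $\|(1-DF(x^0))^{-1}\|\le5$. The point $y^0=(1,0,x^0)$ solves \eqref{system} for $\delta=0$.

(iii) We use the maximum norm for vectors and the maximal absolute row sum for matrices. The latter is submultiplicative for both the ordinary and the entrywise product. Each row of $U$, $S$, $R_2$ and $\Phi_2$ has a bounded number of nonzero entries. Each entry of these matrices, and of $\Phi_3$, depends on a bounded number of entries of $y$, through one of finitely many formulas which are analytic for positive $x$. Hence on the set $\|y-y^0\|\le\frac1{10}$, $|\delta|\le1$, the first and second derivatives of $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ are bounded independently of $\Sigma$.

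The derivative $J=D_y\Phi$ at $\delta=0$, $y=y^0$ has the triangular form
\[
J(\dot K,\dot W,\dot x)=\big(-\dot K,\ \dot W,\ 4(1-DF(x^0))\dot x+J'(\dot K,\dot W)\big),
\]
with $J'$ bounded. By (ii), $J^{-1}$ is also bounded independently of $\Sigma$. Therefore, for every sufficiently small absolute constant $\rho>0$, there is an absolute constant $\delta_0>0$ such that for $|\delta|\le\delta_0$ the map
\[
y\mapsto y-J^{-1}\Phi(\delta,y)
\]
has derivative of norm at most $\frac12$ on the closed ball of radius $\rho$ about $y^0$, and moves $y^0$ by at most $\rho/2$. Its fixed point in this ball solves \eqref{system}, and $D_y\Phi$ is invertible there. At $y^0$ we have $G_{ss'}\geq\frac15$ for $s\sim s'$, so we may choose $\rho$ such that these entries are positive on the whole ball. This proves (a), for any $n_0\geq\max\{3,1/(2\delta_0)\}$.

(iv) Finally fix $\Sigma$, $n\geq n_0$ and $\beta$. By Definition \ref{betadef},
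\[
\beta(\eps,\eps V)=\eps^2\left(-V+Q(V)+\eps E(\eps,V)\right)
\]
with $E$ analytic and equivariant. By Lemma \ref{invariants}(b), for real $G$ we may write $E(\eps,V[\delta K,\delta G])=\delta^2\,V[E_1,E_2]$ with $E_2$ real. The equation to be solved is then \eqref{scaled} with $R_j$ replaced by $R_j+\eps E_j$. Make the same replacement in \eqref{system}. By the analytic implicit function theorem, the solution found in (iii) continues to small $\eps$. By the argument in (i), it solves the modified equation \eqref{scaled}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\lceil\log_2(L+3)\rceil$, take $\Sigma$ from Lemma \ref{telescope}, and let $n=n_0$. Then $\Theta\cong U(1)^r$ and
\[
N\le6n_0\,r\,(9m+2),\qquad L+1\le\ell(\Sigma)-2 .
\]
Take $V(\eps)$ from Proposition \ref{existence}, and put $V_\theta(\eps)=\tau(\theta)\cdot V(\eps)$. The maps $Q$ and $\beta(\eps,\cdot)$ have degree at most $L+1$, so they commute with $\widehat T$ on $\cP_4^H$ by Lemma \ref{accidental}(b). Hence every $V_\theta=V_\theta(0)$ is a one-loop fixed point, and (a) holds. For small $\eps$ one still has $g_{ss'}(\eps)>0$ for all $s\sim s'$. Proposition \ref{family} now gives (c), shows that every $V_\theta(\eps)$ is fully interacting, and gives positivity for $\eps=0$. Positivity persists for small $\eps$ because $\Theta$ and the unit sphere are compact.
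\end{proof}

\begin{remark}
(a) For the untruncated perturbation series, the theorem gives
\[
\beta(\eps,\eps V_\theta(\eps))=O(\eps^{L+2})
\]
as a formal power series. For fixed $r$ the order $L$ is exponentially large in $N$. We make no assertion about the higher terms, which may lift the family.\\
(b) The proof applies to every admissible $\Sigma$, with $L\le\ell(\Sigma)-3$. For instance, the boundaries of the tetrahedron, the octahedron and the icosahedron give circles of fixed points through $3$, $9$ and $27$ loops, respectively.
\end{remark}

\begin{example}
At one loop another branch of solutions gives an explicit value of $N$. Let $\Sigma$ be the boundary of a tetrahedron and let $n=14$, so that $N=336$ and $\ell(\Sigma)=6$. We take every block of $g$ equal to $\left(\begin{smallmatrix}u&h\\h&u\end{smallmatrix}\right)$. Let $\mathcal K$ be the compact convex set of symmetric matrices $k$ which are invariant under all permutations of the four vertices, have nonnegative entries, and have row sums at most $\rho=\frac1{84}$.

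For $k\in\mathcal K$ the entries $C_{ss}$ have a common value $C_0$, and the entries $C_{ss'}$ with $s\sim s'$, $s\neq s'$ have a common value $C_1$. Both lie in $[0,12\rho]=[0,\frac17]$. The equation $g=28g^2+R_2$ reads
\[
h=56uh+C_1h,\qquad u=28(u^2+h^2)+C_0u+2u^2 ,
\]
and it is solved by
\[
u=\frac{1-C_1}{56},\qquad h=\left(\frac{u\,(1-C_0-30u)}{28}\right)^{1/2}.
\]
These are positive continuous functions on $\mathcal K$, since $1-\frac17-\frac{30}{56}>0$. They satisfy $u\le\frac1{56}$ and $u^2+h^2\le u/28\le\frac1{1568}$. The row sums of $U$ are at most $\rho+2u$, and those of $S$ equal $4(u^2+h^2)$. Hence the row sums of $28k^2+R_1(k,g)$ are at most
\[
28\rho^2+4\rho\left(\rho+\tfrac1{28}\right)+4\rho^2+\tfrac8{1568}=\tfrac1{196}+\tfrac1{588}+\tfrac1{196}=\rho .
\]
Thus $k\mapsto28k^2+R_1(k,g)$ maps $\mathcal K$ to itself, and Brouwer's theorem provides a one-loop fixed point $V=V[k,g]$. By Lemma \ref{accidental} and Proposition \ref{family}, the $V_\theta$ form a circle of fully interacting one-loop fixed points which meets each $O(336)$-orbit in a finite set.

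Here one may take $p=4$ in the proof of Proposition \ref{family}(a). Let $\gamma$ be the fundamental cycle. A word of weight $w(\gamma)$ has one factor for each edge. On a monomial with one variable from each face, this factor moves the variables of the two adjacent faces along the edge, and the whole word moves each variable once around its face. The three pairs of opposite edges are met in the same cyclic order on every face, because the Klein four-group preserves the orientation, fixes each pair, and permutes the faces transitively. If the factors are applied in this order, the word is nonzero on a suitable monomial of degree four. Hence $\alpha_+>0$, and the eigenvalues of the stability matrix vary along the circle.
\end{example}

\appendix
\section{Generic beta functions}
Theorem \ref{main} holds for all beta functions in the sense of Definition \ref{betadef}. We show here that a statement of this generality forces $N$ to grow with $L$.

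Fix $N$, and let $f_1,\ldots,f_l$ be homogeneous generators of the algebra of $O(N)$-invariant polynomials on $\cP_4$. Let $d_N$ be their largest degree. We use the following standard facts. The Hilbert map $(f_1,\ldots,f_l)$ separates the orbits. The orbit space is a finite union of smooth manifolds, its orbit type strata. By a theorem of Schwarz \cite{Schwarz}, every smooth invariant is a smooth function of the $f_j$. Since local coordinates on a stratum extend to smooth invariants by the slice theorem, the Hilbert map is an immersion on each stratum.

\begin{proposition}\label{generic}
If $L\geq d_N+2$, then there is an $L$-loop beta function whose zeros form finitely many $O(N)$-orbits for almost every $\eps$.
\end{proposition}
\begin{proof}
With respect to the invariant norm $|V|^2=\sum\lambda_{ijkl}^2$, the map $-\eps V+Q(V)$ is the gradient of an invariant polynomial $A_\eps$ (Wallace and Zia \cite{WZ}). Put $h_0=|V|^4$ and $h_j=|V|^4f_j$. For $\alpha\in\R^{l+1}$, the gradient $\beta_\alpha$ of $A_\eps+\sum\alpha_jh_j$ is an $L$-loop beta function, since the added terms have degrees between $3$ and $d_N+3$.

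Away from the origin one has $f_j=h_j/h_0$, so $(h_0,\ldots,h_l)$ is an immersion on each stratum of $(\cP_4\setminus\{0\})/O(N)$. By Sard's theorem, for each $\eps$ and almost every $\alpha$ the function $A_\eps+\sum\alpha_jh_j$ has only nondegenerate critical points on these strata. The zeros of $\beta_\alpha$ then form countably many orbits. Their image under the Hilbert map is countable and semialgebraic, hence finite. The set of pairs $(\eps,\alpha)$ for which this image is infinite is semialgebraic, and the assertion follows from Fubini's theorem.
\end{proof}

\begin{remark}
Derksen \cite{Derksen} proved the following bound. Let a complex reductive group of dimension $d$ be defined in affine $t$-space by equations of degree at most $h$. Let it act on $\C^q$, with finite kernel, by matrices whose entries are polynomials of degree at most $a$. Then its invariants are generated in degrees at most $\max\{2,\frac38q\,(h^{t-d}a^d)^2\}$. In our case $t=N^2$, $h=2$, $a=4$, $d\le N^2/2$ and $q\le N^4$, so one may take $d_N\le N^48^{N^2}$. By Proposition \ref{generic}, the conclusion of Theorem \ref{main} requires $L\le d_N+1$. Thus for $r=1$ and large $L$, the least number of fields for which it holds lies between constant multiples of $\sqrt{\log L}$ and $\log L$.
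\end{remark}

\begin{thebibliography}{99}

\bibitem{ACG} N. Arkani-Hamed, A. G. Cohen and H. Georgi, {\em Electroweak symmetry breaking from dimensional deconstruction}, Phys. Lett. B {\bf 513} (2001), 232--240.

\bibitem{BBR} V. Bashmakov, M. Bertolini and H. Raj, {\em On non-supersymmetric conformal manifolds: field theory and holography}, JHEP {\bf 11} (2017), 167.

\bibitem{Beem} C. Beem, {\em Asymmetric multiscalar fixed points from equiangular tight frames}, arXiv:2610.22923.

\bibitem{Benedetti} D. Benedetti, {\em Multiscalar field theories at large $N$: combinatorial, functional and conformal methods}, arXiv:2612.30483.

\bibitem{BGH} D. Benedetti, R. Gurau and S. Harribey, {\em Long-range multi-scalar models at three loops}, J. Phys. A {\bf 53} (2020), 445008.

\bibitem{BLZ} E. Br\'ezin, J. C. Le Guillou and J. Zinn-Justin, {\em Discussion of critical phenomena for general $n$-vector models}, Phys. Rev. B {\bf 10} (1974), 892--900.

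\bibitem{Chai} N. Chai, S. Chaudhuri, C. Choi, Z. Komargodski, E. Rabinovici and M. Smolkin, {\em Thermal order in conformal theories}, Phys. Rev. D {\bf 102} (2020), 065014.

\bibitem{CI} K. Choi and S. H. Im, {\em Realizing the relaxion from multiple axions and its UV completion with high scale supersymmetry}, JHEP {\bf 01} (2016), 149.

\bibitem{Derksen} H. Derksen, {\em Polynomial bounds for rings of invariants}, Proc. Amer. Math. Soc. {\bf 129} (2001), 955--963.

\bibitem{DM} H. Derksen and V. Makam, {\em An exponential lower bound for the degrees of invariants of cubic forms and tensor actions}, Adv. Math. {\bf 368} (2020), 107136.

\bibitem{Giambrone} A. Giambrone, A. Guarino, E. Malek, H. Samtleben, C. Sterckx and M. Trigiante, {\em Holographic evidence for nonsupersymmetric conformal manifolds}, Phys. Rev. D {\bf 105} (2022), 066018.

\bibitem{HT} M. Hogervorst and C. Toldo, {\em Bounds on multiscalar CFTs in the $\eps$ expansion}, JHEP {\bf 04} (2021), 068.

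\bibitem{KR} D. E. Kaplan and R. Rattazzi, {\em Large field excursions and approximate discrete symmetries from a clockwork axion}, Phys. Rev. D {\bf 93} (2016), 085007.

\bibitem{Michel} L. Michel, {\em Renormalization-group fixed points of general $n$-vector models}, Phys. Rev. B {\bf 29} (1984), 2777--2783.

\bibitem{Newman} A. Newman, {\em Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. {\bf 62} (2019), 433--460.

\bibitem{OS18} H. Osborn and A. Stergiou, {\em Seeking fixed points in multiple coupling scalar theories in the $\eps$ expansion}, JHEP {\bf 05} (2018), 051.

\bibitem{OS21} H. Osborn and A. Stergiou, {\em Heavy handed quest for fixed points in multiple coupling scalar theories in the $\eps$ expansion}, JHEP {\bf 04} (2021), 128.

\bibitem{RS} S. Rychkov and A. Stergiou, {\em General properties of multiscalar RG flows in $d=4-\eps$}, SciPost Phys. {\bf 6} (2019), 008.

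\bibitem{Schwarz} G. W. Schwarz, {\em Smooth functions invariant under the action of a compact Lie group}, Topology {\bf 14} (1975), 63--68.

\bibitem{WZ} D. J. Wallace and R. K. P. Zia, {\em Gradient properties of the renormalisation group equations in multicomponent systems}, Ann. Physics {\bf 92} (1975), 142--163.

\bibitem{Weyl} H. Weyl, {\em The Classical Groups}, Princeton University Press, Princeton, 1939.

\bibitem{WF} K. G. Wilson and M. E. Fisher, {\em Critical exponents in 3.99 dimensions}, Phys. Rev. Lett. {\bf 28} (1972), 240--243.

\end{thebibliography}
\end{document}
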